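\documentclass[11pt]{amsart}
\usepackage{enumerate,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}
\title[]{An $h$-Principle for Harmonic Fields with Prescribed Boundary Intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines what can be learned about a harmonic field outside a body from the length of the field on the surface. The surface is any smooth embedded sphere in $\R^3$, and the intensity $g$ is any smooth positive function. We show that a smooth potential is a uniform limit of smooth potentials with intensity exactly $g$ if and only if its own intensity is at most $g$. Under strict inequality, any finite number of its Gauss coefficients can be matched exactly. The Gauss coefficients compatible with the data therefore form, up to its boundary, an explicit convex set of full dimension, and no solution is isolated. No symmetry or smallness is assumed. The same argument extends Carath\'eodory's theorem on Blaschke products to harmonic gradients in three dimensions.
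\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Consider the boundary value problem
\begin{equation}\label{emod}
\Delta u=0\ \text{ in }\Omega,\qquad u\to0\ \text{ at infinity},\qquad |\nabla u|=g\ \text{ on }\Sigma,
\end{equation}
where $\Omega\subset\R^3$ is the exterior of a closed surface $\Sigma$. The function $u$ is a gravitational or magnetic potential. A survey records the intensity $g$ of the field, while its direction remains unobserved. We maintain the following throughout.
\begin{ass}\label{ass1}
$\Sigma$ is a smooth embedded surface diffeomorphic to a sphere, and $g$ is smooth and positive.
\end{ass}
\noindent Smooth means $C^\infty$. We write $\Hc$ for the space of real functions that are smooth on $\overline\Omega$, harmonic in $\Omega$ and tend to zero at infinity. A \emph{solution} is always an element of $\Hc$.

Problem \eqref{emod} was posed by Backus (1968), who proved uniqueness up to sign in several classes of fields. Backus (1970) then exhibited different fields with the same intensity on the round sphere; see also Alberto, Oliveira and Pais (2004). Khokhlov, Hulot and Le Mou\"el (1997) restore uniqueness by adding the location of the dip equator, the set where the field is tangent to $\Sigma$. Existence results are mostly local. Sacerdote and Sans\`o (1989), Jorge and Magnanini (1993) and D\'iaz, D\'iaz and Otero (2011) work near a monopole. Kan, Magnanini and Onodera (2022a) work near the dipole with axially symmetric data, and Kan, Magnanini and Onodera (2022b) give local results for the interior problem, again under symmetry. The closest earlier work is Kaiser (2025), who constructs infinitely many solutions for axisymmetric intensities on the round sphere. These papers leave open how large the ambiguity in \eqref{emod} is for general data.

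This paper describes the ambiguity. One restriction is evident: the inequality $|\nabla u|\le g$ is convex, and it survives uniform limits. We prove that nothing else survives. Every element of $\Hc$ that satisfies the inequality is a uniform limit of exact solutions. A statement of this type is called an $h$-principle, and its prototype is the isometric embedding theorem of Nash (1954). In contrast to that theorem, our solutions are smooth up to the boundary.

Two difficulties have to be addressed. First, the linearization of \eqref{emod} is an oblique derivative problem that degenerates on the dip equator and loses derivatives; see H\"ormander (1966) and Egorov and Kondrat'ev (1969). We need estimates for it that remain uniform as the dip equator becomes dense in $\Sigma$. They come from a positivity argument in the manner of Friedrichs (1958). Second, the natural way to raise the intensity of a field is to add a wave of high frequency, and a phase function on a sphere must have critical points. Near these points we use exact zonal solutions, with bounds that are uniform in the frequency. Corrections of harmonic gradients at small scales were used earlier by Wolff (1995), for a different purpose and at low regularity.

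Section \ref{sec:guide} sketches the construction. Section \ref{sec:ident} states the main theorem and its consequences. Section \ref{sec:constr} states the three propositions on which it rests. Section \ref{sec:disc} treats the interior problem and the limits of the method, and Section \ref{sec:concl} closes the main text. A planar model, the analytic tools and all proofs are in the Appendix.

\section{A Brief Guide to the Construction}\label{sec:guide}
Suppose that $\Sigma$ is the unit sphere $\Sp$, with colatitude $\theta$, and that $U\in\Hc$ satisfies $|\nabla U|<g$ on $\Sp$. Let $\alpha=-\partial_rU$ and $\beta=-\partial_\theta U$, and let $\gamma$ be the eastward component of $\nabla U$. Put
\begin{equation}\label{emob}
\rho=\sqrt{g^2-\gamma^2},\qquad \mu=\frac{\alpha+i\beta}{\rho},\qquad B(z)=\rho\,\frac{z+\mu}{1+\bar\mu z}.
\end{equation}
Then $|\mu|<1$. On the unit circle $B$ has modulus $\rho$ and mean $\alpha+i\beta$. Since $B$ is holomorphic, a harmonic wave of small amplitude with a rapidly increasing phase $\vartheta(\theta)$ can replace $\alpha+i\beta$ by $B(e^{i\vartheta})$ and leave $\gamma$ unchanged, up to small errors. The intensity becomes approximately $(\rho^2+\gamma^2)^{1/2}=g$.

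This recipe has no meaning at the poles. We therefore first modify $U$ so that its gradient vanishes there, and we take for $\vartheta$ the angle of an exact zonal field of high degree. A Nash--Moser iteration removes the remaining error. A general surface is reduced to $\Sp$ by a conformal map, at the cost of an operator of lower order.

\section{Identification Analysis}\label{sec:ident}
We answer two questions.
\begin{enumerate}
\item[(Q1)] Which potentials can be approximated by solutions of \eqref{emod}?
\item[(Q2)] Which values of the leading Gauss coefficients are compatible with a given intensity?
\end{enumerate}

\begin{defn}
A function $U\in\Hc$ is a \emph{subsolution} if $|\nabla U|\le g$ on $\Sigma$, and a \emph{strict subsolution} if $|\nabla U|<g$ on $\Sigma$.
\end{defn}

\begin{thm}\label{tmain}
Let Assumption \ref{ass1} hold. Let $U$ be a strict subsolution, let $\nu_1,\dots,\nu_n$ be finite signed measures on $\Sigma$, and let $\varepsilon>0$. Then \eqref{emod} has a solution $u\in\Hc$ such that
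$$\sup_{\overline\Omega}|u-U|<\varepsilon\qquad\text{and}\qquad\int u\,d\nu_i=\int U\,d\nu_i,\quad i=1,\dots,n.$$
\end{thm}

This answers (Q1).

\begin{cor}\label{c1}
An element of $\Hc$ is a uniform limit of solutions if and only if it is a subsolution.
\end{cor}

For (Q2), place the origin inside the body. For large $r$ every $u\in\Hc$ has an expansion $\sum_{k,j}c_{k,j}r^{-k-1}Y_{k,j}$ in real spherical harmonics. Let $\mathbf c_N(u)\in\R^{(N+1)^2}$ collect the Gauss coefficients $c_{k,j}$ with $k\le N$. Define
$$I_N=\{\mathbf c_N(u):u\text{ is a solution}\},\qquad K_N=\{\mathbf c_N(U):U\text{ is a subsolution}\}.$$

\begin{cor}\label{c2}
The set $K_N$ is a bounded symmetric convex neighborhood of the origin, and
$$\operatorname{int}K_N\subset I_N\subset K_N.$$
In particular \eqref{emod} has a continuum of solutions with zero flux through $\Sigma$. No solution is isolated in the uniform norm.
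\end{cor}

Zero flux is the condition required of a magnetic field. Corollary \ref{c2} also shows that the sharp bounds on a linear combination of Gauss coefficients are the values of convex programs, although the constraint in \eqref{emod} is not convex.

\begin{rem}
The axial dipole $r^{-2}\cos\theta$ has intensity $g=(1+3\cos^2\theta)^{1/2}\ge1$ on $\Sp$. Every dipole whose moment has length less than $1/2$ is a strict subsolution for this $g$. Hence, for any direction and any $N$, some field has exactly the intensity of the axial dipole and agrees up to degree $N$ with a pure dipole in that direction.
\end{rem}

\section{Construction of Solutions}\label{sec:constr}
\subsection{Reduction to a large round sphere}
Let $\Lambda$ be the operator on $\Sp$ that multiplies spherical harmonics of degree $k$ by $k+1$. It maps a function to minus the radial derivative of its decaying harmonic extension. The corresponding operator $\Lambda_\Sigma$ on $\Sigma$ is a classical pseudodifferential operator of order one with principal symbol $|\xi|$ (Taylor, 2011, Chapter 7, Section 11).

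By uniformization we identify $\Sigma$ with $\Sp$ so that its metric is $\lambda^2$ times the round one, with $\lambda$ smooth and positive. Then $\lambda\Lambda_\Sigma=\Lambda+Q$, where $Q$ is a real pseudodifferential operator of order zero. We identify elements of $\Hc$ with their boundary values and rename $\lambda g$ as $g$. Problem \eqref{emod} becomes
$$(\Lambda u+Qu)^2+|\nabla_{\Sp}u|^2=g^2 .$$

Let $\Sp_\ell$ be the sphere of radius $\ell$, where $\ell\ge2$ is an integer. A potential $f$ on $\Sp$ is transferred to $\Sp_\ell$ as $f^\ell(x)=\ell f(x/\ell)$. A coefficient such as $g$ is transferred as $g(x/\ell)$ and keeps its name. The operator $\Lambda+Q$ becomes $D=\Lambda+E$, where $\Lambda$ now refers to $\Sp_\ell$ and
$$Ef(x)=\ell^{-1}\big(Q[f(\ell\,\cdot)]\big)(x/\ell).$$

\begin{notation}
Let $Z_i=\ell^{-1}(e_i\times x)\cdot\nabla$, $i=1,2,3$. These vector fields on $\Sp_\ell$ are divergence free and commute with $\Lambda$. The sum $\sum Z_i^2$ is the Laplacian $\Delta$ of $\Sp_\ell$, and $|Zf|$ is the length of the gradient of $f$. Each nonzero commutator $[Z_i,Z_j]$ equals $\pm\ell^{-1}Z_k$ for some $k$. We write $Z^jf$ for the array of all $j$-fold derivatives, and $|f|_k=\max_{j\le k}\sup|Z^jf|$.
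\end{notation}

Define
\begin{equation}\label{eF}
F(v)=(Dv)^2+|Zv|^2-g^2,\qquad p(v)=Zv\cdot Z(Dv)-(Dv)\,\Delta v .
\end{equation}
We have to solve $F=0$. The condition $p>0$ will serve as nondegeneracy. Let $p_0$ denote the expression $p$ with $\Lambda$ in place of $D$.

\subsection{Zonal solutions}
Let $s=\ell\theta$ be arc length along the meridians of $\Sp_\ell$.

\begin{prop}\label{pzonal}
There are a smooth positive zonal function $g_*$ on $\Sp$ and positive constants $c$, $s_0$, $C_k$ with the following property. For every large $\ell$ there are a smooth zonal function $v_\ell$ on $\Sp_\ell$ and a smooth function $\vartheta_\ell$ on $(0,\pi\ell)$ such that
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\Lambda v_\ell-i\partial_sv_\ell=g_*e^{i\vartheta_\ell}$;
\item $|v_\ell|_k\le C_k$ for all $k\ge0$, and $p_0(v_\ell)\ge c$;
\item on $[s_0,\pi\ell-s_0]$ we have $\vartheta_\ell'\ge c$ and $|\vartheta_\ell^{(k)}|\le C_k$ for all $k\ge1$;
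\item if $\min(s_\ell,\pi\ell-s_\ell)\to\infty$ along a sequence of values of $\ell$, then a subsequence of $\vartheta_\ell'(s_\ell+\cdot)$ converges to a constant in $C^\infty_{\rm loc}(\R)$.
\end{enumerate}
\end{prop}

For a fixed $\ell$, fields of this kind belong to the axisymmetric theory of Kaiser (2025). The use of the field angle as the unknown also appears in Kaiser and Ramming (2022). What we need is uniformity in $\ell$, so we give a complete proof.

\subsection{Approximate and exact solutions}
Let $U$ be a strict subsolution whose gradient in $\R^3$ vanishes at the two poles. Define $\rho,\mu,B$ by \eqref{emob}, now with $\alpha=(\Lambda+Q)U$. Let $\chi$ be a zonal cutoff on $\Sp_\ell$, with derivatives bounded independently of $\ell$, that equals $0$ within distance $s_0$ of the poles and $1$ beyond distance $2s_0$. Set
\begin{equation}\label{eansatz}
v=U^\ell+\frac{g}{g_*}v_\ell+\chi\,\frac{\re G(e^{i\vartheta_\ell})}{\vartheta_\ell'},
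\qquad G(z)=\int_0^z\big(B(\zeta)-\rho\mu-g\zeta\big)\frac{d\zeta}{\zeta}.
\end{equation}

\begin{prop}\label{papprox}
Let $U$ range over a compact subset of a finite dimensional subspace of $\Hc$, consisting of strict subsolutions whose gradients vanish at the poles. Then, uniformly in $U$ as $\ell\to\infty$, the norms $|v-U^\ell|_k$, $|Dv|_k$ and $|Zv|_k$ are bounded for every $k$, $p(v)$ is bounded below by a positive constant, and $|F(v)|_0\to0$.
\end{prop}

No rate of convergence is needed, because the threshold in the next result does not depend on $\ell$.

\begin{prop}\label{pNM}
Given $c>0$ and a sequence $(b_k)$, there are $\eta>0$ and $\ell_0$ with the following property. If $\ell\ge\ell_0$ and a smooth function $v$ on $\Sp_\ell$ satisfies
$$|Dv|_k+|Zv|_k\le b_k\ \text{ for all }k,\qquad p(v)\ge c,\qquad |F(v)|_0\le\eta,$$
then there is a smooth $w$ with $|w|_0\le1$ and $F(v+w)=0$. For fixed $\ell$, the map $v\mapsto w$ can be chosen continuous in the $C^\infty$ topology.
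\end{prop}

\section{Discussion}\label{sec:disc}
\subsection{The interior problem}
Carath\'eodory's theorem says that a holomorphic function bounded by one in the disc is a locally uniform limit of finite Blaschke products (Garnett, 1981, Chapter I). Harmonic gradients in $\R^3$ cannot be multiplied or composed, but the statement remains true.

\begin{cor}\label{c3}
Theorem \ref{tmain} also holds for harmonic functions inside $\Sigma$. In particular, every harmonic function $U$ on the unit ball of $\R^3$ with $|\nabla U|\le1$ is a uniform limit of harmonic functions $u$, smooth on the closed ball, with $|\nabla u|=1$ on $\Sp$.
\end{cor}

\subsection{Limits of the result}
Our solutions oscillate at scale $1/\ell$ on $\Sigma$ and have many dip equators. Thus there is no conflict with uniqueness when the dip equator is known. The approximation holds with all derivatives on compact subsets of $\Omega$, but for a strict subsolution it cannot hold in $C^1(\overline\Omega)$. Prior bounds on the smoothness of the field may therefore reduce the ambiguity. We do not treat surfaces of higher genus, where a phase function has saddle points.

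\section{Conclusion}\label{sec:concl}
We have shown that, in the uniform topology, the intensity of a harmonic field carries exactly the information $|\nabla u|\le g$. This holds for all smooth positive data on all smooth surfaces of genus zero. It would be of interest to decide which boundary points of $K_N$ are attained, and to quantify how the ambiguity shrinks under bounds on higher derivatives.

\appendix
\section{Tools and Proofs}
Constants $C$ and $c$ may change from line to line. They never depend on $\ell$.

\subsection{A planar model}
In the half plane $\{t>0\}$ with boundary coordinate $s$, a function $u$ is harmonic exactly when $-u_t-iu_s$ is holomorphic in $s+it$. For constants $\rho>0$ and $|\mu|<1$ and a frequency $k>0$, the function $B(e^{ik(s+it)})$ therefore defines a harmonic gradient. Its potential differs from a linear function by $O(1/k)$. On the boundary write $B(e^{iks})=\rho e^{i\psi}$, so that $a=-u_t=\rho\cos\psi$ and $u_s=-\rho\sin\psi$. The intensity is $\rho$, and
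\begin{equation}\label{etoy}
u_sa_s-au_{ss}=\rho^2\psi_s=\rho^2k\,\frac{1-|\mu|^2}{|1+\bar\mu e^{iks}|^2}>0 .
\end{equation}
Thus the quantity $p$ in \eqref{eF} measures the speed at which the field turns.

\subsection{Tools for large spheres}
The spheres $\Sp_\ell$ have uniformly bounded geometry. Hence the product, interpolation and local Sobolev inequalities hold with constants independent of $\ell$. Mollification in charts of unit size gives linear smoothing operators $S_T$, $T\ge1$, with
$$|S_Tf|_k\le C_kT^{k-j}|f|_j,\qquad|f-S_Tf|_j\le C_kT^{j-k}|f|_k\qquad(j\le k).$$
The cap $\{y:|x-y|\le r\}$ has area $\pi r^2$ for $r\le2\ell$. The Poisson formula gives $\Lambda=\ell^{-1}+\Lambda_0$, where
\begin{equation}\label{ekernel}
\Lambda_0f(x)=\frac1{2\pi}\,{\rm p.v.}\!\int_{\Sp_\ell}\frac{f(x)-f(y)}{|x-y|^3}\,dy .
\end{equation}
For $x_0\in\Sp_\ell$ and $R\ge1$ define
$$m(x)=\Big(1+\frac{|x-x_0|^2}{R^2}\Big)^{-3/2},\qquad \|f\|_k^2=\sum_{j\le k}\int|Z^jf|^2m,\qquad\|f\|=\|f\|_0,$$
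and
$$\Ec(V)=\iint\frac{|V(x)-V(y)|^2}{|x-y|^3}\,m(x)\,dx\,dy .$$

\begin{lem}\label{ltools}
The following hold with constants independent of $x_0$ and $R$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item $|Z^jm|\le CR^{-j}m$ for $j=1,2$, $|\Lambda_0m|\le Cm/R$, and $|\Lambda_0(mf)|\le C|f|_2\,m$.
\item $|\Lambda f|_k\le C_k|f|_{k+2}$ and $\|\Lambda f\|_k\le C_k\|f\|_{k+1}$.
\item $|Ef|_k\le C_k\ell^{-1/3}|f|_{k+2}$ and $\|Ef\|_k\le C_k\ell^{-1/3}\|f\|_k$.
\item For a smooth vector function $V$ and a smooth positive semidefinite matrix function $M$,
\begin{multline*}
\int\Lambda V\cdot MV\ge\frac12\int V\cdot(\Lambda_0M)V\\
+\frac1{4\pi}\iint\frac{(V(x)-V(y))\cdot M(x)(V(x)-V(y))}{|x-y|^3}\,dx\,dy .
\end{multline*}
\end{enumerate}
\end{lem}
\begin{proof}
The function $q=|x-x_0|^2$ satisfies $|Z_iq|\le2\sqrt q$ and $|Z_iZ_jq|\le2$. This gives the bounds on $Z^jm$. Next,
\begin{equation}\label{econv}
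\int_{|x-y|>r}\frac{m(y)}{|x-y|^3}\,dy\le\frac{Cm(x)}r\qquad(1\le r\le R).
\end{equation}
Indeed, let $d=R+|x-x_0|$. For $|x-y|\le d/2$ the values $m(y)$ and $m(x)$ are comparable. The remaining region contributes at most $Cd^{-3}\int m\le CR^2d^{-3}\le Cm(x)/R$.

By symmetry about $x$, the part of \eqref{ekernel} with $|x-y|\le r$ is at most $Cr$ times the supremum of $|Z^2f|$ on that cap. Splitting at $r=R$ and at $r=1$ proves the rest of (i). Splitting at $r=1$ also proves the first bound in (ii).

For the second bound in (ii), decompose $f$ by a partition of unity on unit caps. The eigenvalues of $\Lambda$ show that it is uniformly bounded from $H^1$ to $L^2$. This controls the image of each piece within distance one of its support, where $m$ is comparable to a constant. The remaining contributions are dominated by $C\int_{|x-y|>1}|f(y)||x-y|^{-3}dy$. They are controlled by the Cauchy--Schwarz inequality and \eqref{econv}. Derivatives commute with $\Lambda$.

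The operator $E$ has norm at most $C/\ell$ on $L^2$. Off the diagonal its kernel is at most $C\ell^{-1}|x-y|^{-2}$. This majorant is at most $C|x-y|^{-3}$, and its integral over $|x-y|>1$ is at most $C\ell^{-1}\log\ell$. The same decomposition gives $\|Ef\|\le C(\ell^{-1}\log\ell)^{1/2}\|f\|$. Commutators of $E$ with the $Z_i$ are operators of the same kind, which gives the bound for $\|Ef\|_k$. For the bound at a point $x$, apply the Sobolev inequality to the image of the part of $f$ near $x$, and the kernel bound to the rest.

Finally, \eqref{ekernel} gives
$$V_i\Lambda_0V_j+V_j\Lambda_0V_i=\Lambda_0(V_iV_j)+\frac1{2\pi}\int\frac{(V_i(x)-V_i(y))(V_j(x)-V_j(y))}{|x-y|^3}\,dy.$$
Multiply by $M_{ij}/2$, sum and integrate to obtain (iv).
\end{proof}

\subsection{The linearized problem}
Let $a$ and $X=(X_1,X_2,X_3)$ be smooth on $\Sp_\ell$. Put
$$Lw=aDw+X\cdot Zw,\qquad p=X\cdot Za-a\,Z\cdot X,\qquad A_k=1+|a|_k+|X|_k .$$
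If $a=Dv$ and $X=Zv$, then $2L$ is the derivative of $F$ at $v$, and $p=p(v)$.

\begin{lem}\label{llin}
Given $A,c>0$, there are $\ell_0$ and constants $C_k$ with the following property. If $\ell\ge\ell_0$, $A_3\le A$ and $p\ge c$, then for every smooth $f$ there is a unique smooth $\varphi$ with $L(a\varphi)=f$. The function $w=a\varphi$ satisfies
\begin{equation}\label{etame}
|w|_k\le C_k\big(|f|_{k+2}+A_{k+3}|f|_0\big),\qquad k\ge0,
\end{equation}
and depends continuously on $(a,X,f)$ in the $C^\infty$ topology.
\end{lem}
\begin{proof}
Put $n=Za$, $q=X\cdot n$ and $Y=aX$. Then
$$P\varphi:=L(a\varphi)=aD(a\varphi)+Y\cdot Z\varphi+q\varphi,\qquad q-\tfrac12Z\cdot Y=\tfrac12p .$$
We first estimate a smooth solution of $P\varphi=f$.

\emph{Step 1: order zero.} Integration by parts and Lemma \ref{ltools} (i), (iii), (iv) give
\begin{align*}
\int m\varphi P\varphi&=\int m\,a\varphi\,D(a\varphi)+\frac12\int(pm-Y\cdot Zm)\varphi^2\\
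&\ge\Big(\frac c2-\frac{CA^2}R-\frac{CA^2}{\ell^{1/3}}\Big)\|\varphi\|^2 .
\end{align*}
Fix $R$ and $\ell_0$ so that the bracket is at least $c/4$. Then $\|\varphi\|\le C\|f\|$, which proves uniqueness.

\emph{Step 2: the differentiated equation.} Let $k\ge1$ and $\Phi=Z^k\varphi$, a function with values in $(\R^3)^{\otimes k}$. Put
$$\Theta=\sum_{j<k}A_{k+1-j}\|\varphi\|_j .$$
Let $N^{(i)}$ be the matrix $nX^{\top}$ acting on the $i$-th factor. We claim that
\begin{equation}\label{ediff}
Z^kf=a\Lambda(a\Phi)+(Y\cdot Z)\Phi+q\Phi+\sum_{i=1}^kN^{(i)}\Phi+a\Lambda r_1+r_2,
\end{equation}
where
$$\|r_1\|_1\le C(\|\Phi\|+\Theta),\qquad\|r_2\|\le C(\|a\Phi\|+\Theta).$$
Take $r_1=Z^k(a\varphi)-a\Phi$; its bound follows from the Leibniz rule. The other terms of $Z^k(aD(a\varphi))$ either contain $E$ or have a derivative on the outer factor $a$. By Lemma \ref{ltools} their norm is at most $C\sum_{j\le k}A_{k+1-j}\|a\varphi\|_j$. Since $A_iA_j\le CA_0A_{i+j}$, this is at most $C(\|a\Phi\|+\Theta)$.

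In $Z^k(Y\cdot Z\varphi)$, a term with exactly one derivative on $Y$ has the coefficient $Z_iY_j=n_iX_j+aZ_iX_j$. The first summand produces the $N^{(i)}$, and the second is $O(|a\Phi|)$. Reordering the fields in the term with no derivative on $Y$ also costs $O(|a\Phi|)$. All other terms, including those from $Z^k(q\varphi)-q\Phi$, are bounded by $C\Theta$. This proves \eqref{ediff}.

\emph{Step 3: a symmetrizer.} Define
$$M_1=XX^\top+|n|^2I-nn^\top+a^2I,\qquad M=m\,M_1^{\otimes k}.$$
For a unit vector $\xi$ we have $\xi\cdot M_1\xi=(X\cdot\xi)^2+|n\times\xi|^2+a^2$. Also
$$c-C|a|\le q=(n\cdot\xi)(X\cdot\xi)+(n\times\xi)\cdot(X\times\xi).$$
Hence $M_1$ is uniformly positive definite. Moreover $|M_1|_2\le C$, and
$$M_1nX^\top=qXX^\top+a^2nX^\top .$$
Since $q\ge-C|a|$, it follows that $N^{(i)}\Phi\cdot M\Phi\ge-Cm|a||\Phi|^2$. Integration by parts gives
$$\int\big((Y\cdot Z)\Phi+q\Phi\big)\cdot M\Phi=\frac12\int\Phi\cdot\big(pM-(Y\cdot Z)M\big)\Phi\ge c'\|\Phi\|^2-C\|a\Phi\|\|\Phi\|.$$
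Lemma \ref{ltools} (i) and (iv) give
$$\int\Lambda(a\Phi)\cdot Ma\Phi\ge c'\Ec(a\Phi)-C\|a\Phi\|^2 .$$
Finally $|\int a\Lambda r_1\cdot M\Phi|\le C\|r_1\|_1\|a\Phi\|$. Pair \eqref{ediff} with $M\Phi$ and apply Young's inequality to obtain
\begin{equation}\label{eenergy}
\Ec(a\Phi)+\|\Phi\|^2\le C\big(\|a\Phi\|^2+\Theta^2+\|f\|_k^2\big).
\end{equation}

\emph{Step 4: absorption.} Let $J_\delta$ be averaging against a smooth nonnegative zonal kernel at scale $\delta\le1$. Jensen's inequality gives $\|V-J_\delta V\|^2\le C\delta\,\Ec(V)$. One integration by parts gives $\|J_\delta(a\Phi)\|\le C\delta^{-1}\|\varphi\|_{k-1}$. For small $\delta$, \eqref{eenergy} therefore yields
$$\|\varphi\|_k\le C_k(\|f\|_k+\Theta).$$
We have $\|f\|_k\le C|f|_k$ because $\int m\le CR^2$. Interpolation gives
$$A_{k+1-j}A_{j+1}\le CA_1A_{k+1},\qquad A_{k+1-j}|f|_j\le C(A_1|f|_k+A_{k+1}|f|_0).$$
By induction, $\|\varphi\|_k\le C_k(|f|_k+A_{k+1}|f|_0)$. The center $x_0$ of the weight is arbitrary. The Sobolev inequality near $x_0$ thus gives the bound \eqref{etame} for $\varphi$. The product and interpolation inequalities then give it for $a\varphi$.

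\emph{Step 5: existence.} For $\epsilon>0$ the operator $P-\epsilon\Delta$ is elliptic and has index zero from $H^2$ to $L^2$. The Laplacian commutes with the $Z_i$, and
$$-\epsilon\int\Delta\Phi\cdot M\Phi\ge-\frac\epsilon2\int\Phi\cdot(\Delta M)\Phi\ge-C_k\epsilon\|\Phi\|^2 ,$$
also for $k=0$. So the estimates up to order $k$ hold for $P-\epsilon\Delta$ once $\epsilon$ is small in terms of $k$. In particular this operator is injective for small $\epsilon$, hence invertible. The solutions of $(P-\epsilon\Delta)\varphi_\epsilon=f$ are smooth, and a subsequence converges in $C^\infty$ as $\epsilon\to0$. Continuous dependence follows from the bounds and uniqueness.
\end{proof}

\begin{proof}[\textup{\textbf{Proof of Proposition \ref{pNM}}}]
We use the Nash--Moser scheme in a form close to that of Saint Raymond (1989). Let $T_0\ge2$, $T_{j+1}=T_j^{3/2}$ and $\eta=T_0^{-10}$. Start from $w_0=0$. Given $w_j$, let $F_j=F(v+w_j)$ and let $2L_j$ be the derivative of $F$ at $v+w_j$. Solve $2L_jz_j=-F_j$ by Lemma \ref{llin}, and set $w_{j+1}=w_j+S_{T_j}z_j$.

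Fix $\delta_0\in(0,1)$ so small that $|w|_5\le\delta_0$ implies $p(v+w)\ge c/2$. For such $w$ the coefficients at $v+w$ satisfy $A_k\le C_k(1+|w|_{k+2})$, so Lemma \ref{llin} applies with fixed constants. We show by induction that
\begin{equation}\label{eind}
|w_j|_5\le\delta_0,\qquad|F_j|_0\le T_j^{-10}.
\end{equation}
The constants below do not depend on $j$ or $T_0$.

Suppose \eqref{eind} holds up to index $j$, and put $N_{j,k}=1+|w_j|_k$. Then $|F_j|_k\le C_kN_{j,k+2}$ and $|z_j|_k\le C_kN_{j,k+5}$, and likewise at earlier indices. For $k\ge5$ we get $N_{j+1,k}\le C_kT_j^5N_{j,k}$, that is,
$$T_{j+1}^{-12}N_{j+1,k}\le C_kT_j^{-1}\cdot T_j^{-12}N_{j,k}.$$
The product $\prod_j\max(1,C_k/T_j)$ is bounded independently of $T_0\ge2$. Hence $N_{j,k}$, $|F_j|_k$ and $|z_j|_k$ are at most $C_kT_j^{12}$ for every $k$.

Interpolation with \eqref{eind} gives $|F_j|_2\le CT_j^{-9}$. By \eqref{etame}, $|z_j|_0\le CT_j^{-9}$. A second interpolation gives
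\begin{equation}\label{ez}
|z_j|_k\le C_kT_j^{-8}\qquad\text{for every }k.
\end{equation}
Since $F$ is quadratic,
$$F_{j+1}=2L_j(S_{T_j}-1)z_j+(DS_{T_j}z_j)^2+|ZS_{T_j}z_j|^2 .$$
We have $|(S_{T_j}-1)z_j|_2\le CT_j^{-8}|z_j|_{10}$, so $|F_{j+1}|_0\le CT_j^{-16}$. Also $|w_{j+1}|_5\le C\sum_iT_i^{-8}$. For large $T_0$ these two bounds give \eqref{eind} at index $j+1$.

By \eqref{ez}, $w_j$ converges in $C^\infty$, uniformly in $v$. The limit solves $F(v+w)=0$. Each $w_j$ is continuous in $v$, and so is the limit.
\end{proof}

\subsection{The zonal solutions}
\begin{proof}[\textup{\textbf{Proof of Proposition \ref{pzonal}}}]
We work outside the unit sphere and rescale at the end. Fix a smooth $h$ on $[0,\pi]$ such that
$$h(\pi-\theta)=-h(\theta),\qquad0\le h\le\tfrac12\tan\tfrac\theta2\ \text{ on }[0,\tfrac\pi2],\qquad h=\tfrac12\tan\tfrac\theta2\ \text{ on }[0,\tfrac\pi4].$$
Then $-\frac12\cot\frac\theta2\le h\le\frac12\tan\frac\theta2$ on $(0,\pi)$. Let $g_*=\exp\int_0^\theta h$. It is symmetric about the equator and equals $1/\cos(\theta/2)$ near the north pole, so it is smooth on $\Sp$.

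\emph{Step 1: an equation for the angle.} Use coordinates $(t,\theta)$ with $r=e^t$. In Steps 1 to 3, gradient and divergence refer to this plane. A zonal function $u$ is harmonic off the axis exactly when $\dv(e^t\sin\theta\,\nabla u)=0$. We seek
\begin{equation}\label{epolar}
(u_t,u_\theta)=-e^\tau(\cos\vartheta,\sin\vartheta).
\end{equation}
Put $e=(\cos\vartheta,\sin\vartheta)$, $e^\perp=(-\sin\vartheta,\cos\vartheta)$, and
$$\kappa=\frac{\sin(\vartheta+\theta)}{\sin\theta},\qquad b(\theta,\vartheta)=\kappa e^\perp,\qquad V=\nabla\vartheta+b .$$
The field \eqref{epolar} is a gradient when $e^\perp\cdot\nabla\tau=e\cdot\nabla\vartheta$. Its potential is harmonic when $e\cdot\nabla\tau+e^\perp\cdot\nabla\vartheta+\kappa=0$. Together these say $(\tau_t,\tau_\theta)=(-V^\theta,V^t)$. It therefore suffices to solve
\begin{equation}\label{eangle}
\dv V=0\ \text{ in }(0,\infty)\times(0,\pi),\qquad V^t=h\ \text{ on }\{t=0\}.
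\end{equation}
We can then normalize $\tau$ so that $e^\tau=g_*$ at $t=0$.

\emph{Step 2: existence and barriers.} Consider the rectangle $(0,t_1)\times(\epsilon,\pi-\epsilon)$ with $\epsilon<\pi/8$. Impose $\vartheta=\ell\theta$ on the three sides other than $t=0$. The weak form of \eqref{eangle} is
\begin{equation}\label{eweak}
\iint V\cdot\nabla\zeta+\int_{t=0}h\zeta=0
\end{equation}
for all $\zeta\in H^1$ vanishing on those three sides. On the rectangle $b$ is bounded, and Lipschitz in $\vartheta$. Schauder's fixed point theorem in $L^2$ gives a solution.

Call a function an upper barrier if the left side of \eqref{eweak} is nonnegative for all $\zeta\ge0$, and a lower barrier if it is nonpositive. A lower barrier that lies below an upper barrier on the three sides lies below it everywhere. The argument is that of Gilbarg and Trudinger (1983, Chapter 10). If $y$ is the positive part of their difference, the test function $y/(y+\delta)$ bounds $\nabla\log(1+y/\delta)$ in $L^2$ independently of $\delta$. Poincar\'e's inequality and $\delta\to0$ then force $y=0$.

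Let $\psi=\psi(\theta)$ be such that $V^\theta=\psi'+\kappa\cos\psi$ is constant. For $\vartheta=\psi$ the left side of \eqref{eweak} equals $\int_{t=0}(\kappa\sin\psi+h)\zeta$. Moreover
\begin{equation}\label{erange}
\kappa\sin\psi=\frac{\cos\theta-\cos(2\psi+\theta)}{2\sin\theta}\in\Big[-\tfrac12\tan\tfrac\theta2,\ \tfrac12\cot\tfrac\theta2\Big].
\end{equation}
The functions $-\theta/2$ and $\ell\pi+(\pi-\theta)/2$ have $V^\theta=0$. They attain the left and the right endpoint in \eqref{erange}, respectively. So they are a lower and an upper barrier, and
$$-\theta/2\le\vartheta\le\ell\pi+(\pi-\theta)/2 .$$

For a better bound near the axis put $K=8\ell+11$. On $[\epsilon,\pi/4]$ solve
$$\psi'=K-\cos^2\psi-\cot\theta\,\sin\psi\cos\psi,\qquad\psi(\epsilon)=\ell\epsilon .$$
Then $V^\theta=K$, and $\psi$ is an upper barrier by \eqref{erange} and the choice of $h$. We have $\ell\theta\le\psi\le2K\theta$, for the following reasons. Where $\psi=\ell\theta$, we have $\psi'\ge K-1-\ell>\ell$. Where $\psi=2K\theta\le\pi/2$, we have $\psi'\le K$. Where $\psi=2K\theta>\pi/2$, we have $\psi'\le K+1/(2\theta)<2K$.

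On $[\pi/8,\pi/4]$ we have $\psi'\ge K-3$, so $\psi(\pi/4)\ge(\ell+1)\pi$. Comparison on $(0,t_1)\times(\epsilon,\pi/4)$ gives $\vartheta\le2K\theta$ there. The problem is invariant under $(\theta,\vartheta)\mapsto(\pi-\theta,\ell\pi-\vartheta)$. Therefore
\begin{equation}\label{eaxis}
|\vartheta|\le C\ell\theta,\qquad|\ell\pi-\vartheta|\le C\ell(\pi-\theta).
\end{equation}
Let $\epsilon\to0$ and $t_1\to\infty$. Caccioppoli's inequality gives local $H^1$ bounds. We obtain a weak solution of \eqref{eangle} that satisfies \eqref{eaxis}.

\emph{Step 3: derivatives of the angle.} Fix a point, and let $d=\min(\theta,\pi-\theta)$ there and $\delta=\frac14\min(d,1/\ell)$. On the disc of radius $d/2$ about the point, \eqref{eaxis} gives
$$\operatorname{osc}\vartheta\le C\ell d,\qquad|b|\le C\min(\ell,1/d).$$
We claim that the oscillation on the disc of radius $\delta$ is at most $C\ell\delta$. This is clear if $\ell d\le1$. Otherwise reflect $\vartheta$ evenly across $t=0$. It then solves $\Delta\vartheta=-\dv\tilde b$ with $|\tilde b|\le C/d$, where $\tilde b$ is the reflection of $b-(h,0)$. On the disc of radius $d/2$, the Green representation writes $\vartheta$ as a harmonic function plus a function bounded by $C$. The harmonic part has gradient at most $C\ell$ on the disc of radius $d/4$. The claim follows.

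Rescale the disc of radius $\delta$ to unit size, subtract a constant from $\vartheta$, and divide by $\ell\delta$. The result is bounded and solves \eqref{eangle} with $b/\ell$ and $h/\ell$ in place of $b$ and $h$. In the new variables these are bounded together with all their derivatives. The H\"older and Schauder estimates for the conormal problem show that $\vartheta$ is smooth up to $t=0$, with
\begin{equation}\label{eder}
|\nabla^k\vartheta|\le C_k\ell\,\delta^{1-k},\qquad k\ge1 .
\end{equation}

\emph{Step 4: the axis.} From now on $\nabla u$ is the gradient in $\R^3$. By Step 3, $|\tau_t|+|\tau_\theta|\le C\ell$. With $e_\varrho$ the horizontal radial unit vector,
$$\nabla u=-e^{\tau-t}\big(\cos(\vartheta+\theta)\,e_3+\sin(\vartheta+\theta)\,e_\varrho\big).$$
By \eqref{eaxis} and \eqref{eder}, $|\nabla^2u|\le C\ell|\nabla u|/r$ off the axis. So $u$ extends to a $C^{1,1}_{\rm loc}$ function on $\{r\ge1\}$, harmonic for $r>1$, with $|\nabla u|=g_*$ on $\Sp$.

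The function $\ell u(\cdot/\ell)$ has uniformly bounded first and second derivatives within distance one of $\Sp_\ell$. At a fixed positive distance from the axis, \eqref{eder} bounds its higher derivatives. Within a small fixed distance of the poles, \eqref{eaxis} shows that $\vartheta$ is within $\pi/4$ of a multiple of $\pi$. There the condition $|\nabla u|^2=g_*^2$ is uniformly oblique. Difference quotients along rotations are harmonic and satisfy linear oblique conditions. The local Schauder estimates for such problems (Lieberman, 2013), applied repeatedly, give smoothness and uniform bounds near the poles.

Let $v_\ell$ be the restriction of $\ell u(\cdot/\ell)$ to $\Sp_\ell$, and let $\vartheta_\ell(s)=\vartheta(0,s/\ell)$. We have shown that $|Zv_\ell|_k\le C_k$.

\emph{Step 5: behavior at infinity.} The function $u$ grows at most polynomially. It is thus a finite sum of terms $r^kP_k(\cos\theta)$ plus a convergent series of terms $r^{-k-1}P_k(\cos\theta)$, where $P_k$ is the Legendre polynomial. Consider the leading nonconstant term as $r\to\infty$. Its gradient never vanishes, so it determines the increase of $\vartheta$ along a large meridian. Since $P_k$ has $k$ simple zeros, this increase is $k\pi$ for $r^{-k-1}P_k$ and $-k\pi$ for $r^kP_k$. By \eqref{eaxis} it equals $\ell\pi$. After subtracting a constant, we have
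$$u=\sum_{k\ge\ell}c_kr^{-k-1}P_k(\cos\theta).$$
Together with \eqref{epolar}, this proves (i).

\emph{Step 6: decay and positivity.} Each Cartesian component of $\nabla u$ is a decaying harmonic function. Its boundary values are bounded by $C$ and orthogonal to all polynomials of degree at most $\ell$. We may therefore subtract any such polynomial from the exterior Poisson kernel $\Pi(x,y)=(r^2-1)/(4\pi|x-y|^3)$.

Jackson's inequality states that the $L^1(\Sp)$ distance from $f$ to these polynomials is at most $C\ell^{-2}\|\Delta f\|_{L^1}$ (Dai and Xu, 2013, Chapter 4). Direct differentiation gives $\|\Delta_y\Pi(x,\cdot)\|_{L^1}\le C(r-1)^{-2}$. Hence
\begin{equation}\label{edecay}
|\nabla u|\le C\min\big(1,\ \ell^{-2}(r-1)^{-2}\big).
\end{equation}
Integration along rays gives $|u|\le C/\ell$, that is, $|v_\ell|_0\le C$.

Let $H$ be the decaying harmonic extension of $g_*^2$. The function $H-|\nabla u|^2$ is superharmonic and vanishes on $\Sp$. By \eqref{edecay} it is at least some $c>0$ on the sphere $r=1+K_1/\ell$, for a large fixed $K_1$ and all $\ell\ge K_1$. Comparison with a multiple of $1-1/r$ gives $-\partial_r|\nabla u|^2\ge c'\ell-C$ on $\Sp$. On the other hand, Laplace's equation gives
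$$-\tfrac12\partial_r|\nabla u|^2=\ell\,p_0(v_\ell)+2u_r^2+|\nabla_{\Sp}u|^2\qquad\text{on }\Sp,$$
with $p_0(v_\ell)$ evaluated at $\ell x$. This proves (ii) for large $\ell$.

\emph{Step 7: away from the poles.} By (i),
$$p_0(v_\ell)=g_*^2\big(\vartheta_\ell'+\ell^{-1}\cot\theta\,\sin\vartheta_\ell\cos\vartheta_\ell\big).$$
With (ii) and \eqref{eder}, this gives (iii) for a large $s_0$. For (iv), magnify the $(t,\theta)$ plane by the factor $\ell$ about $(0,s_\ell/\ell)$. The terms $b/\ell$ and $h/\ell$ tend to zero locally. By \eqref{eder}, after subtracting constants, a subsequence of the angles converges in $C^\infty_{\rm loc}$ on the closed half plane. The limit is harmonic and has bounded gradient and zero Neumann data. By reflection and Liouville's theorem it is affine.
\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[\textup{\textbf{Proof of Proposition \ref{papprox}}}]
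By compactness $\rho$ is bounded away from zero and $|\mu|$ is bounded away from one. At angular distance $d$ from the poles, $\alpha,\beta,\gamma$ are $O(d)$, and their derivatives of order $k$ on $\Sp$ are $O(d^{1-k})$. Since $G=0$ when $\alpha=\beta=\gamma=0$, the same bounds hold for $G$ and its $z$-derivatives on $|z|\le1$.

Let $W$ be the last term of $v$ in \eqref{eansatz}. By Proposition \ref{pzonal} (iii), $|Z^kW|\le C_kd$ for all $k\ge0$. The asserted upper bounds now follow from Proposition \ref{pzonal} (ii) and Lemma \ref{ltools}.

For the other two assertions take any sequence of triples $(\ell,x_\ell,U)$ with $\ell\to\infty$ and $x_\ell\in\Sp_\ell$. It suffices to find a subsequence along which $F(v)(x_\ell)\to0$ and $\liminf p(v)(x_\ell)>0$. We may assume that $U$ and $x_\ell/\ell$ converge. We use normal coordinates centered at $x_\ell$.

We need one observation. Suppose that $f_\ell$ is bounded in every norm $|\cdot|_k$ and converges to $f$ in $C^\infty_{\rm loc}(\R^2)$. Then $Df_\ell\to(-\Delta)^{1/2}f$ in $C^\infty_{\rm loc}$. Indeed, $Ef_\ell\to0$, and the part of \eqref{ekernel} with $|x-y|>r$ is $O(1/r)$ uniformly. This gives pointwise convergence, and Lemma \ref{ltools} bounds all derivatives.

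The observation applies to $\big(g/g_*-(g/g_*)(x_\ell)\big)v_\ell$, which tends to zero locally. So the factor $g/g_*$ in \eqref{eansatz} may be treated as a constant.

\emph{Case 1: $x_\ell/\ell$ tends to a pole.} Then $DU^\ell$, $ZU^\ell$, $W$ and $DW$ tend to zero in $C^\infty_{\rm loc}$. Hence
$$(Dv,Zv)=\frac g{g_*}(\Lambda v_\ell,Zv_\ell)+o(1)\quad\text{in }C^\infty_{\rm loc}.$$
The claim follows from Proposition \ref{pzonal} (i) and (ii).

\emph{Case 2: the limit is not a pole.} The coefficients $\alpha,\beta,\gamma,g$ tend locally to constants. By Proposition \ref{pzonal} (iii) and (iv), we may assume that $e^{i\vartheta_\ell}\to z=e^{i(ks+\vartheta_0)}$ with $k\ge c$. Then $W\to k^{-1}\re G(z)$. Expanding $G$ in its power series and using the observation, we get
$$DW-i\partial_sW\to zG'(z)=B(z)-\rho\mu-gz .$$
The first two terms of $v$ contribute $\alpha+i\beta=\rho\mu$ and $gz$. Therefore $Dv-i\partial_sv\to B(z)$, and the eastward derivative of $v$ tends to $\gamma$, both in $C^\infty_{\rm loc}$. It follows that $F(v)\to\rho^2+\gamma^2-g^2=0$. The limit of $p(v)$ is positive by \eqref{etoy}.
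\end{proof}

It remains to remove the condition at the poles. In the next lemma we return to $\Omega$ and the original intensity $g$.

\begin{lem}\label{lflat}
Let $\mathcal U$ be a compact set of strict subsolutions in a finite dimensional subspace of $\Hc$. Let $y_1\ne y_2$ be points of $\Sigma$, and let $\eta>0$. There is a linear map $U\mapsto U'$ from that subspace to $\Hc$ such that, for $U\in\mathcal U$, the function $U'$ is a strict subsolution, $\nabla U'(y_1)=\nabla U'(y_2)=0$, and $\sup|U'-U|<\eta$.
\end{lem}
\begin{proof}
Take $y_1$ as the origin, and let $\mathbf n$ be the unit normal there that points into $\Omega$. For $\xi\in\R^3$ let
$$\phi_\xi(x)=\frac{\xi'\cdot(x+\mathbf n)}{|x+\mathbf n|^3},\qquad\text{where }\ \xi'-3(\xi'\cdot\mathbf n)\mathbf n=\xi .$$
Then $\nabla\phi_\xi(0)=\xi$. For large $T$ put
$$W_{1,\xi}(x)=\frac1T\int_{e^{-2T}}^{e^{-T}}\phi_\xi(x/s)\,ds .$$
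Since $\Sigma$ is smooth, $|x+s\mathbf n|\ge c(|x|+s)$ for $x\in\overline\Omega$ and small $s>0$. Hence $W_{1,\xi}\in\Hc$ and $|W_{1,\xi}|\le C|\xi|e^{-T}$. Also $\nabla W_{1,\xi}(0)=\xi$. On $\overline\Omega$ we have
$$|\nabla\phi_\xi(x/s)-\xi|\le C|\xi|\frac{|x|}s\ \ (s\ge|x|),\qquad|\nabla\phi_\xi(x/s)|\le C|\xi|\frac{s^3}{|x|^3}\ \ (s\le|x|).$$
Integration against $ds/(Ts)$ gives
$$\nabla W_{1,\xi}=\chi_1\xi+O(|\xi|/T),$$
where $0\le\chi_1\le1$ and $\chi_1$ vanishes for $|x-y_1|>e^{-T}$. Define $W_{2,\xi}$ and $\chi_2$ in the same way at $y_2$.

Set $U'=U-W_{1,\xi_1}-W_{2,\xi_2}$. The conditions $\nabla U'(y_i)=0$ form a linear system for $(\xi_1,\xi_2)$ with matrix $I+O(1/T)$. Its solution is linear in $U$ and satisfies $\xi_i=\nabla U(y_i)+O(1/T)$. Therefore
$$\nabla U'=(1-\chi_1-\chi_2)\nabla U+O(1/T),$$
uniformly on $\Sigma$ and in $U\in\mathcal U$. The supports of $\chi_1$ and $\chi_2$ are disjoint for large $T$, and the lemma follows.
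\end{proof}

\begin{proof}[\textup{\textbf{Proof of Theorem \ref{tmain}}}]
We may assume that the $\nu_i$ are linearly independent as functionals on $\Hc$. Choose $U_j\in\Hc$ with $\int U_j\,d\nu_i=\delta_{ij}$. Choose $\delta>0$ so small that, for $|\sigma|\le\delta$, the function $U_\sigma=U+\sum\sigma_jU_j$ is a strict subsolution within $\varepsilon/2$ of $U$.

Apply Lemma \ref{lflat} to this family, at the two points of $\Sigma$ that correspond to the poles. Let $v_\sigma$ be given by \eqref{eansatz} with $U_\sigma'$ in place of $U$. It depends continuously on $\sigma$ in $C^\infty(\Sp_\ell)$. By Proposition \ref{papprox}, the hypotheses of Proposition \ref{pNM} hold for all $|\sigma|\le\delta$ once $\ell$ is large. We obtain solutions $v_\sigma+w_\sigma$ of $F=0$, continuous in $\sigma$, with
$$|v_\sigma+w_\sigma-(U'_\sigma)^\ell|_0\le C.$$

Undo the scaling and extend harmonically to $\Omega$. This gives solutions $u_\sigma\in\Hc$ of \eqref{emod}. By the maximum principle,
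$$\sup_{\overline\Omega}|u_\sigma-U_\sigma|\le\eta+C/\ell ,$$
with $\eta$ as in Lemma \ref{lflat}. Choose first $\eta$ small and then $\ell$ large. Then this bound is below $\varepsilon/2$, and the continuous map
$$\sigma\mapsto\Big(\int(U_\sigma-u_\sigma)\,d\nu_i\Big)_{i\le n}$$
sends the ball $|\sigma|\le\delta$ into itself. By Brouwer's theorem it has a fixed point. Since $\int U_\sigma\,d\nu_i=\int U\,d\nu_i+\sigma_i$, the corresponding $u_\sigma$ has all the required properties.
\end{proof}

\begin{proof}[\textup{\textbf{Proofs of Corollaries \ref{c1}, \ref{c2} and \ref{c3}}}]
If $U$ is a subsolution, then $tU$ is a strict subsolution for $0\le t<1$. So $U$ is a uniform limit of solutions by Theorem \ref{tmain}. Conversely, for every subsolution $u$ the function $|\nabla u|$ is subharmonic and tends to zero at infinity. It is therefore bounded by the decaying harmonic extension of $g$. This bound passes to uniform limits at interior points, and then to $\Sigma$ by continuity. This proves Corollary \ref{c1}.

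The same gradient bound on a large sphere shows that $K_N$ is bounded. It is clearly convex and symmetric. It is a neighborhood of the origin because small combinations of multipoles are subsolutions. By the maximum principle and the Riesz representation theorem, each Gauss coefficient is given by a finite signed measure on $\Sigma$. An interior point of $K_N$ has the form $\mathbf c_N(tU)$ with $U$ a subsolution and $0\le t<1$. So it lies in $I_N$ by Theorem \ref{tmain}.

Zero flux means that the coefficient of degree zero vanishes, and $\operatorname{int}K_1$ contains a continuum of such points. If $u$ is a solution, choose $N$ with $\mathbf c_N(u)\ne0$. Theorem \ref{tmain} applied to $tu$, with $t$ close to one, gives solutions different from $u$ and arbitrarily close to it. This proves Corollary \ref{c2}.

The proof of Theorem \ref{tmain} used the domain only through the maximum principle, Lemma \ref{lflat} and the principal symbol of $\Lambda_\Sigma$. The interior Dirichlet-to-Neumann operator has the same principal symbol. Lemma \ref{lflat} holds inside $\Sigma$ with the normal reversed. This proves the first assertion of Corollary \ref{c3}. For the second, apply the first with $g=1$ to the functions $x\mapsto U(tx)$, and let $t\uparrow1$.
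\end{proof}

\end{document}
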